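\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On the parametric Hurewicz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be a $\sigma$-perfect map of metrizable spaces with $\dim f\leq k$ and $\dim Y\leq m$. Tuncali and Valov proved that, for a generic bounded map $g\colon X\to\R^p$, the points of $Y\times\R^p$ with at least $n$ preimages under $f\times g$ form a set of dimension $\leq m+p-n(p-k)$. We give a short proof which uses only textbook dimension theory. It rests on one general position statement, proved by induction on the dimension of the base. In the inductive step two maps into $\R^p$ are treated as a single map into $\R^{2p}$.
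\end{abstract}

\maketitle

\section{Introduction}

Throughout, a space is a metrizable space and a map is a continuous map. Spaces of maps carry the source limitation topology, which is recalled in Section 2. For a map $g$, we write $B_n(g)$ for the set of points having at least $n$ preimages under $g$. An inequality $\dim B\leq r$ with $r<0$ means that $B$ is empty. Our subject goes back to the following result \cite{hur}.

\medskip\noindent
{\bf Hurewicz's Theorem.} {\em If $X$ is compact and finite-dimensional, then the maps $g$ in some dense $G_\delta$-subset of $C(X,\R^p)$ satisfy $\dim B_n(g)\leq n\dim X-(n-1)p$ for all $n\geq1$.}

\medskip
Such maps are called regularly branched \cite{drs}. Tuncali and Valov \cite{tv} introduced a version of this notion over a base. Given $f\colon X\to Y$, let $\dim f$ be the supremum of the dimensions of its fibers, and put $(f\times g)(x)=(f(x),g(x))$. Then $g\colon X\to\R^p$ is {\em $f$-regularly branched} if
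\[
\dim B_n(f\times g)\leq n(\dim f+\dim Y)-(n-1)(p+\dim Y),\qquad n\geq1.
\]
A perfect map is a closed map with compact fibers; it need not be onto. The map $f$ is {\em $\sigma$-perfect} if $X$ is covered by countably many closed sets $X_r$ with each $f|X_r\colon X_r\to Y$ perfect. We give a new proof of the main theorem of \cite{tv}, in which $C^*(X,\R^p)$ is the space of bounded maps.

\begin{thm}[Tuncali--Valov]
Suppose $f\colon X\to Y$ is $\sigma$-perfect, $\dim f\leq k$ and $\dim Y\leq m$, where $k,m\geq0$ are integers, and let $p\geq1$. Then there is a dense $G_\delta$-set $\mathcal H\subset C^*(X,\R^p)$ such that
\[
\dim B_n(f\times g)\leq m+p-n(p-k)\qquad\text{for all $g\in\mathcal H$ and $n\geq1$.}
\]
In particular, if $X$ and $Y$ are finite-dimensional, $\mathcal H$ can be chosen to consist of $f$-regularly branched maps.
\end{thm}

For the last assertion take $k=\dim f$ and $m=\dim Y$, and note that $m+p-n(p-k)=n(k+m)-(n-1)(p+m)$. The estimate for $B_{n+1}(f\times g)$ gives the following consequence, also from \cite{tv}.

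\begin{cor}
If, in addition, $n(p-k)>m+k$, then $f\times g$ is at most $n$-to-one for every $g\in\mathcal H$.
\end{cor}

The proof in \cite{tv}, whose last part is due to the referee of that paper, first reduces the problem to $\dim f=0$. This uses the form of Pasynkov's theorem \cite{pas} obtained in \cite{tv2}. An induction on $p$ then starts from a non-compact version of a theorem of Levin and Lewis \cite{ll}. Both steps depend on selection theorems of Gutev and Valov \cite{gv1}, \cite{gv2}. Also needed are a fiberwise embedding of $X$ into the product of $Y$ and the Hilbert cube, and a theorem from \cite{tv3} on the images of the fibers. Banakh and Valov \cite{bav} developed another approach to fiberwise general position, by piecewise linear approximation of perfect maps. It, too, uses Pasynkov's theorem to control the dimension of the fibers.

We use none of these results, nor Hurewicz's theorem, and we make no reduction to perfect or to $0$-dimensional maps. Instead we show that, for a generic $g$, the tuples $(g(x_1),\dots,g(x_n))$ formed from distinct points of one fiber miss a given set $L$ of codimension greater than $m+nk$ (Proposition 3.1). Over one point of $Y$ this is a count of parameters, so the problem is to join two maps $g$ and $h$ which miss $L$ over different parts of $Y$. We join them by straight segments near a partition of dimension $\leq m-1$. The pairs of points whose segment meets $L$ form a set whose codimension is at most one less than that of $L$. Hence the inductive hypothesis applies to the pair $(g,h)$ over the partition.

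This doubling step (Lemma 3.2) is what replaces the selection theorems, and we do not know an earlier source for it in this setting. The other ingredients are known. Lemma 2.1 is of the same kind as \cite[Lemma 2.1]{tv}, and Lemma 2.2 is the classical general position argument for maps through a nerve. Passing from local to global by discrete unions and finite unions is Michael's method \cite{mi}. In Section 4, the filtration of $Y$ comes from the referee's argument in \cite{tv}, the rational planes come from N\"obeling's embedding theorem, and uniformly separated tuples are used as in \cite[Section 5]{bbv}.

\section{Some preliminary facts}

Euclidean spaces carry the maximum norm. For $g\in C(X,\R^p)$ and a map $\alpha\colon X\to(0,\infty)$, consider the {\em ball}
\[
B(g,\alpha)=\{h\in C(X,\R^p):\|h(x)-g(x)\|<\alpha(x)\text{ for all }x\in X\}.
\]
Balls are open in the source limitation topology, and those centered at $g$ form a local base at $g$. Thus $C^*(X,\R^p)$ is open in $C(X,\R^p)$, and $C(X,\R^{2p})$ is the topological square of $C(X,\R^p)$. The Baire theorem holds in $C(X,\R^p)$ with its usual proof: the centers of nested closed balls of radii $\alpha_i\leq1/i$ converge uniformly to a map lying in all of them. Observe also that if the maps $g_s$ belong to a ball $W$ and $\{\lambda_s\}$ is a locally finite partition of unity on $X$, then $\sum_s\lambda_sg_s\in W$.

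Besides the monotonicity of dimension, we need the following classical facts about metrizable spaces; see \cite[Sections 3.2 and 4.1]{en}. In (D1)--(D3), $A$ is a space with $\dim A\leq m$, where $m\geq0$.

\begin{itemize}
\item[(D1)] If two open sets $U,V$ cover $A$, then $A=P\cup Q$ for some closed sets $P\subset U$ and $Q\subset V$ with $\dim(P\cap Q)\leq m-1$ (the equality $\dim=\operatorname{Ind}$).
\item[(D2)] Every open cover of $A$ is refined by a closed cover which is the union of $m+1$ discrete families (Ostrand's theorem, followed by a closed shrinking).
\item[(D3)] There is an $F_\sigma$-set $A'\subset A$ with $\dim A'\leq m-1$ and $\dim(A\setminus A')\leq0$ (the decomposition and enlargement theorems).
\item[(D4)] The property $\dim\leq0$ is preserved by finite products and by countable unions of $F_\sigma$-sets. A union of $r+1$ subspaces of dimension $\leq0$ has dimension $\leq r$.
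\end{itemize}

A subset of $\R^N$ will be called {\em $d$-thin} if it is closed and lies in the image of a smooth map $\R^d\to\R^N$. Recall that if $d<N$, a smooth map from an open subset of $\R^d$ to $\R^N$ has an image of measure zero.

In this section and the next, we fix a map $f\colon X\to Y$ with $\dim f\leq k$, a compatible metric on $X$, an integer $n\geq1$, and a set $Z\subset X^n$ with two properties:

\begin{itemize}
\item[(a)] the entries of each $\x=(x_1,\dots,x_n)\in Z$ are distinct points of one fiber of $f$;
\item[(b)] the map $\pi\colon Z\to Y$, $\pi(\x)=f(x_1)$, is perfect.
\end{itemize}

The integer $p$ is allowed to vary. For $g\in C(X,\R^p)$ put $g^n(\x)=(g(x_1),\dots,g(x_n))\in\R^{pn}$. For $L\subset\R^{pn}$ and $A\subset Y$ let
\[
\C_L(A)=\{g\in C(X,\R^p):g^n(\x)\notin L\text{ for all }\x\in\pi^{-1}(A)\}.
\]
We write $\C_L(y)$ for $\C_L(\{y\})$, and set $O_L(g)=\{y\in Y:g\in\C_L(y)\}$.

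\begin{lem}
If $L\subset\R^{pn}$ is closed, then every $O_L(g)$ is open in $Y$, and $\C_L(A)$ is open in $C(X,\R^p)$ for every closed $A\subset Y$.
\end{lem}

\begin{proof}
The complement of $O_L(g)$ is the image of the closed set $\{\x\in Z:g^n(\x)\in L\}$ under the closed map $\pi$, so $O_L(g)$ is open.

Let $g\in\C_L(A)$. The sets
\[
F_i=\pi\big(\{\x\in\pi^{-1}(A):\dist(g^n(\x),L)\leq1/i\}\big),\qquad i\geq1,
\]
are closed. Their intersection is empty because the fibers of $\pi$ are compact. Take a locally finite partition of unity $\{\lambda_i\}$ on $Y$ with $\lambda_i=0$ on $F_i$, and put $\beta=\sum_i\lambda_i/i$. Then $0<\beta(\pi(\x))<\dist(g^n(\x),L)$ for all $\x\in\pi^{-1}(A)$. Hence $B(g,\beta\circ f)\subset\C_L(A)$.
\end{proof}

\begin{lem}
If $L\subset\R^{pn}$ is $d$-thin and $nk+d<np$, then $\C_L(y)$ is dense in $C(X,\R^p)$ for every $y\in Y$.
\end{lem}

\begin{proof}
We may assume that $\pi^{-1}(y)\neq\varnothing$. The entries of the tuples $\x\in\pi^{-1}(y)$ form a compact set $K\subset f^{-1}(y)$, so $\dim K\leq k$. By (a) and compactness, there is $\delta>0$ such that any two entries of such a tuple are at distance $\geq\delta$.

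Fix a ball $B(g,\alpha)$ and let $\epsilon$ be the minimum of $\alpha$ on $K$. Cover $K$ by non-empty relatively open sets $U_1,\dots,U_q$ with $\diam U_s<\delta$ and $\diam g(U_s)<\epsilon/2$, so that no point lies in more than $k+1$ of them. Let $\{\lambda_s\}$ be a partition of unity on $K$ with $\lambda_s=0$ outside $U_s$. For $v=(v_1,\dots,v_q)\in(\R^p)^q$ define
\[
h_v=\sum_{s=1}^q\lambda_sv_s\colon K\to\R^p.
\]
If each $v_s$ is at distance $<\epsilon/2$ from $g(U_s)$, then $\|h_v-g\|<\epsilon$ on $K$. In that case $h_v$ extends to an element of $B(g,\alpha)$: extend $h_v-g$ by Tietze's theorem, and multiply by a Urysohn function which is $1$ on $K$ and $0$ wherever the extension has norm $\geq\alpha$. These $v$ form a non-empty open set. So it suffices to show that the $v$ with $h_v^n(\x)\in L$ for some $\x\in\pi^{-1}(y)$ form a set of measure zero.

Let $L\subset\theta(\R^d)$, where $\theta=(\theta_1,\dots,\theta_n)\colon\R^d\to(\R^p)^n$ is smooth, and suppose $h_v^n(\x)\in L$. The sets $I_i=\{s:\lambda_s(x_i)>0\}$, $1\leq i\leq n$, are non-empty and pairwise disjoint, and each has at most $k+1$ elements. For some $u\in\R^d$ and some weights $t_s>0$ we have
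\[
\sum_{s\in I_i}t_sv_s=\theta_i(u),\qquad\sum_{s\in I_i}t_s=1\qquad(1\leq i\leq n).
\]
Solve the $i$-th vector equation for $v_{\min I_i}$. This expresses $v$ as a smooth function of the other $q-n$ vectors $v_s$, of $u$, and of at most $nk$ independent weights. The number of real variables is at most $p(q-n)+d+nk<pq$. Hence $v$ lies in a set of measure zero which depends only on $(I_1,\dots,I_n)$, and there are finitely many such systems.
\end{proof}

\section{Maps avoiding thin sets}

We now pass from one point of $Y$ to a closed subset. Each dimension of that subset costs one parameter.

\begin{pro}
Let $A\subset Y$ be closed with $\dim A\leq m$, and let $L\subset\R^{pn}$ be $d$-thin. If $m+nk+d<np$, then $\C_L(A)$ is open and dense in $C(X,\R^p)$.
\end{pro}

\begin{proof}
By Lemma 2.1, only density has to be proved. We use induction on $m$, for all $p$, $d$, $L$ and $A$ simultaneously. If $m=-1$, then $A$ is empty and there is nothing to prove.

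Let $m\geq0$ and fix a ball $W\subset C(X,\R^p)$. Call a closed set $F\subset A$ {\em good} if $W\cap\C_L(F)\neq\varnothing$. We must show that $A$ is good.

\begin{lem}
The union of two good sets is good.
\end{lem}

\begin{proof}
Let $F,F'$ be good, and choose $g_0\in W\cap\C_L(F)$ and $h_0\in W\cap\C_L(F')$. The open sets $O_L(g_0)$ and $O_L(h_0)$ cover $F\cup F'$. By (D1), $F\cup F'=P\cup Q$, where $P\subset O_L(g_0)$ and $Q\subset O_L(h_0)$ are closed and $\dim(P\cap Q)\leq m-1$. By Lemma 2.1,
\[
G=\big(W\cap\C_L(P)\big)\times\big(W\cap\C_L(Q)\big)
\]
is open in $C(X,\R^{2p})$, and it contains $(g_0,h_0)$.

Identify $(\R^{2p})^n$ with $\R^{pn}\times\R^{pn}$ so that $(g,h)^n=(g^n,h^n)$, and let
\[
M=\{(a,b)\in\R^{pn}\times\R^{pn}:\text{the segment $[a,b]$ meets $L$}\}.
\]
This set is closed. If $L\subset\theta(\R^d)$ with $\theta$ smooth, then $M$ lies in the image of the smooth map
\[
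(u,w,t)\mapsto\big(\theta(u)-tw,\ \theta(u)+(1-t)w\big),\qquad(u,w,t)\in\R^d\times\R^{pn}\times\R.
\]
So $M$ is $(d+pn+1)$-thin. Since
\[
(m-1)+nk+(d+pn+1)<n\cdot2p,
\]
the inductive hypothesis shows that $\C_M(P\cap Q)$ is dense in $C(X,\R^{2p})$. Choose $(g,h)\in G\cap\C_M(P\cap Q)$.

The set $O=O_M((g,h))$ is an open neighborhood of $P\cap Q$, so the closed sets $P\setminus O$ and $Q\setminus O$ are disjoint. Take a map $\lambda\colon Y\to[0,1]$ equal to $0$ on the first and to $1$ on the second, and put
\[
e=(1-\lambda\circ f)\,g+(\lambda\circ f)\,h\in W.
\]
Let $\x\in Z$ and $y=\pi(\x)\in P\cup Q$. All entries of $\x$ lie in $f^{-1}(y)$, so
\[
e^n(\x)=(1-\lambda(y))\,g^n(\x)+\lambda(y)\,h^n(\x).
\]
If $y\in O$, the whole segment $[g^n(\x),h^n(\x)]$ misses $L$. If $y\in P\setminus O$, then $e^n(\x)=g^n(\x)\notin L$. If $y\in Q\setminus O$, then $e^n(\x)=h^n(\x)\notin L$. Thus $e\in W\cap\C_L(F\cup F')$.
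\end{proof}

\begin{lem}
The set $A$ is the union of $m+1$ good sets.
\end{lem}

\begin{proof}
Since $nk+d<np$, Lemmas 2.1 and 2.2 show that the sets $O_L(g)$, $g\in W$, form an open cover of $Y$. By (D2), $A$ is covered by $m+1$ discrete families of good sets. It remains to check that the union of a non-empty discrete family $\{F_s\}$ of good sets is good.

Choose $g_s\in W\cap\C_L(F_s)$. The sets $V_s=Y\setminus\bigcup_{t\neq s}F_t$ form an open cover of $Y$. Take a locally finite partition of unity $\{\lambda_s\}$ on $Y$ with $\lambda_s=0$ outside $V_s$. Then $\lambda_s=1$ on $F_s$, so the map $\sum_s(\lambda_s\circ f)g_s\in W$ agrees with $g_s$ on $f^{-1}(F_s)$ for every $s$. It therefore belongs to $\C_L(\bigcup_sF_s)$.
\end{proof}

By Lemmas 3.2 and 3.3, $A$ is good, and Proposition 3.1 is proved.
\end{proof}

\section{Proof of Theorem 1.1}

Write $X=\bigcup_{r\geq1}X_r$, where each $X_r$ is closed and $f|X_r\colon X_r\to Y$ is perfect. Passing to finite unions, we may assume that the sets $X_r$ increase. For $n,r\geq1$, let $Z_{n,r}$ consist of the tuples in $X_r^n$ whose entries lie in one fiber of $f$ and are at mutual distances $\geq1/r$. This set is closed in $X_r^n$, and the perfect map $(f|X_r)^n$ sends it into the diagonal of $Y^n$. So $Z_{n,r}$ has properties (a) and (b). Any $n$ distinct points of one fiber form an element of $Z_{n,r}$ for large $r$.

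Let $A\subset Y$ be closed with $\dim A\leq i$, let $\Pi\subset\R^p$ be a $j$-dimensional affine plane, and suppose $i+j<n(p-k)$. Apply Proposition 3.1 to each $Z_{n,r}$, $r\geq1$, and to the $j$-thin set $L=\{(z,\dots,z):z\in\Pi\}$. We obtain countably many open dense subsets of $C(X,\R^p)$ such that every $g$ in their intersection satisfies
\begin{equation}\label{miss}
B_n(f\times g)\cap(A\times\Pi)=\varnothing.
\end{equation}

We use this for countably many pairs $(A,\Pi)$. Repeated application of (D3) gives $F_\sigma$-sets
\[
\varnothing=Y_{-1}\subset Y_0\subset\dots\subset Y_m=Y
\]
with $\dim Y_i\leq i$ and $\dim(Y_i\setminus Y_{i-1})\leq0$. For $-1\leq j\leq p$, let $R_j$ be the set of points of $\R^p$ with at most $j$ irrational coordinates. For $j\geq0$ it is the union of the countably many $j$-planes obtained by giving rational values to $p-j$ coordinates. Each of these planes meets $R_j\setminus R_{j-1}$ in a copy of $(\R\setminus\mathbb Q)^j$, so $\dim(R_j\setminus R_{j-1})\leq0$ by (D4).

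Each $Y_i\times R_j$ is a countable union of sets $A\times\Pi$ with $A$ closed, $\dim A\leq i$ and $\Pi$ a $j$-plane. By \eqref{miss} and the Baire theorem, the open set $C^*(X,\R^p)$ contains a dense $G_\delta$-set $\mathcal H$ such that, for all $g\in\mathcal H$ and $n\geq1$,
\begin{equation}\label{strata}
B_n(f\times g)\cap(Y_i\times R_j)=\varnothing\qquad\text{whenever }i+j<n(p-k).
\end{equation}

It remains to count dimensions. For $0\leq i\leq m$, $0\leq j\leq p$ and $0\leq s\leq m+p$ put
\[
D_{ij}=(Y_i\setminus Y_{i-1})\times(R_j\setminus R_{j-1}),\qquad T_s=\bigcup_{i+j=s}D_{ij}.
\]
The sets $T_s$ cover $Y\times\R^p$. If $D_{i'j'}$ meets $Y_i\times R_j$, then $i'\leq i$ and $j'\leq j$. Hence $D_{ij}=T_{i+j}\cap(Y_i\times R_j)$, which is an $F_\sigma$-set in $T_{i+j}$. By (D4), $\dim D_{ij}\leq0$, and then $\dim T_s\leq0$ for every $s$.

Now let $g\in\mathcal H$ and $n\geq1$. By \eqref{strata}, $B_n(f\times g)$ is covered by the sets $T_s$ with $n(p-k)\leq s\leq m+p$. If $n(p-k)>m+p$, it is empty. Otherwise it is covered by at most $m+p-n(p-k)+1$ sets of dimension $\leq0$, and (D4) gives
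\[
\dim B_n(f\times g)\leq m+p-n(p-k).
\]
This proves Theorem 1.1.\qed

\end{document}
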